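\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Ginzburg--Landau critical points below $12\pi$]{Classification of Ginzburg--Landau critical points on the sphere below $12\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all critical points $u:S^2\to\R^N$, $N\ge3$, of the Ginzburg--Landau energy $E_\e$ with $E_\e(u)\le 12\pi-\gamma$ and $\e$ small. Up to isometries there are exactly four: a constant, a multiple of the identity, a bubble--antibubble pair, and a map of degree two. Gianocca's rigidity theorem, which covers $N=3$ and energies up to $8\pi-\gamma$, therefore holds precisely below the level $8\pi-\frac{16\sqrt6}{3}\pi\e+o(\e)$.

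For $N=3$ and every $d\ge1$, we also prove that critical points of degree $d$ and energy at most $4\pi d+8\pi-\gamma$ cannot bubble. Their limits are critical points of $\int|\nabla\omega|^4$ among rational maps, and every nondegenerate critical point is such a limit.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Sacks and Uhlenbeck \cite{SU}, harmonic spheres have often been constructed as limits of critical points of perturbed energies. Lamm, Malchiodi and Micallef \cite{LMM1,LMM2} discovered that this procedure is selective: $\alpha$-harmonic maps $S^2\to S^2$ of degree one and low energy are rotations. H\"orter, Lamm and Micallef \cite{HLM} proved the same for a fourth-order perturbation, and constructed nonconstant critical points of degree zero. Other domains are treated in \cite{Sh,Ro}. Gao and Zhu \cite{GZ} recently characterised the isometric $\alpha$-harmonic spheres by their Morse index.

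We consider the Ginzburg--Landau energy
\[
E_\e(u)=E(u)+\frac1{4\e^2}\int_{S^2}(1-|u|^2)^2,\qquad E(u)=\frac12\int_{S^2}|\nabla u|^2,
\]
on $W^{1,2}(S^2,\R^N)$. Its critical points, which we call \emph{solutions}, satisfy
\begin{equation}\label{GL}
-\Delta u=\e^{-2}(1-|u|^2)u .
\end{equation}
Solutions of bounded energy subconverge to bubble trees of harmonic maps as $\e\to0$ (Lin and Wang \cite{LW}), and Karpukhin and Stern \cite{KS} used min-max solutions to study conformal eigenvalues. The closest result to ours is due to Gianocca \cite{G}: for $N=3$ and small $\e$, the nonconstant solutions with $E_\e\le8\pi-\gamma$ are the maps $\sqrt{1-2\e^2}\,Rx$, $R\in O(3)$. As noted there, other solutions appear near the level $8\pi$. We classify these as well, in every target dimension.

Two maps $u,\tilde u$ are \emph{equivalent} if $\tilde u(x)=Ru(Sx)$ with $R\in O(N)$ and $S\in O(3)$. We regard $\R^3=\C\times\R$ as a subspace of $\R^N$ and put
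\[
\Pi(z)=\frac{(2z,\,1-|z|^2)}{1+|z|^2},\qquad
\Gamma_\lambda(x)=\Pi\Big(\frac{x_1+ix_2}{\lambda(1+|x_3|)}\Big).
\]
For small $\lambda$, the map $\Gamma_\lambda:S^2\to S^2$ has a bubble at each pole, and the two bubbles have opposite orientations.

\begin{theorem}[Classification below $12\pi$]\label{main}
Let $N\ge3$ and $0<\gamma<4\pi$. There is $\e_0(\gamma,N)>0$ such that, for $0<\e<\e_0$, the solutions $u:S^2\to\R^N$ with $E_\e(u)\le12\pi-\gamma$ form exactly four equivalence classes. They are represented by the following maps into $\R^3$.
\begin{enumerate}
\item[(i)] The constant $e_3$, with energy $0$.
\item[(ii)] The map $\sqrt{1-2\e^2}\,x$, with energy $4\pi-4\pi\e^2$.
\item[(iii)] A \emph{dipole} $u^0_\e$, of degree zero, with
\[
\|u^0_\e-\Gamma_{6^{-1/4}\sqrt\e}\|_{L^\infty}\to0,\qquad
E_\e(u^0_\e)=8\pi-\frac{16\sqrt6}{3}\,\pi\e+o(\e).
\]
\item[(iv)] A map $u^2_\e$ of degree two, converging smoothly to $z\mapsto z^2$, with
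\[
E_\e(u_\e^2)=8\pi-4\pi\big(\pi+\tfrac83\big)\e^2+o(\e^2).
\]
\end{enumerate}
The statement is false for $\gamma=0$.
\end{theorem}

In particular, $E_\e(u_\e^0)$ is the exact threshold for the rigidity theorem of \cite{G}.

For $N=3$ we obtain a result in every degree. When $\e$ is small, solutions of bounded energy do not vanish, and their \emph{degree} is that of $u/|u|$. Let $\Rat_d$ be the manifold of holomorphic maps $S^2\to S^2$ of degree $d$, and set
\[
\Q(\omega)=\int_{S^2}|\nabla\omega|^4,\qquad\omega\in\Rat_d .
\]
This function is invariant under $G=SO(3)\times SO(3)$. We call a critical point \emph{nondegenerate} if the kernel of the Hessian is the tangent space of its $G$-orbit.

\begin{theorem}[Limits in every degree]\label{alldeg}
Let $d\ge1$ and $0<\gamma<8\pi$. Let $\mathcal S_\e$ be the set of solutions $u:S^2\to\R^3$ of degree $d$ with $E_\e(u)\le4\pi d+8\pi-\gamma$.
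\begin{enumerate}
\item[(a)] If $\e_n\to0$ and $u_n\in\mathcal S_{\e_n}$, then a subsequence converges in $C^\infty(S^2)$ to a critical point of $\Q$ on $\Rat_d$.
\item[(b)] Every nondegenerate critical point $\omega$ of $\Q$ is the smooth limit of a family $u_\e\in\mathcal S_\e$. Any two sequences $u_n,\tilde u_n\in\mathcal S_{\e_n}$ converging to $\omega$, with $\e_n\to0$, lie in the same $G$-orbit for large $n$.
\item[(c)] If $d=1$ or $d=2$, then $\mathcal S_\e$ is a single $G$-orbit for small $\e$.
\end{enumerate}
\end{theorem}

Thus the solution (ii) is unique in degree one up to $12\pi-\gamma$, and (iv) is unique in degree two up to $16\pi-\gamma$. We do not classify the critical points of $\Q$ for $d\ge3$. Up to a constant factor, $\Q$ is the functional of the rational map ansatz for Skyrmions of Houghton, Manton and Sutcliffe \cite{HMS}, where $z^2$ appears as the optimal map of degree two.

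From \cite{G} we take the phase equation for $v=u/|u|$ and the barycenter identity. The key step for Theorem \ref{alldeg} is to test the phase equation with holomorphic sections of $v^*TS^2$. The Dirichlet energy is stationary in these directions at \emph{every} map $v$, so the leading term cancels exactly. A section that dilates the smallest bubble then rules out bubbling.

For Theorem \ref{main} it remains to study two bubbles. We expand the solution in the neck between them, as Yin \cite{Y} and Qian and Yin \cite{QY} do for harmonic maps; neck decay for \eqref{GL} with a non-sharp exponent was proved by Da Lio and Gianocca \cite{DG}. Conservation laws then determine the span of the image and the positions, scales and relative rotation of the bubbles. Uniqueness follows by applying the same laws to the difference of two solutions, a device known from scalar blow-up problems \cite{DLY}.

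\section{Setting and Proofs}

\subsection{Preliminaries}
Solutions are smooth and satisfy $|u|\le1$. With $V=(1-|u|^2)/\e^2\ge0$ we have
\begin{equation}\label{sys}
-\Delta u=Vu,\qquad -\frac{\e^2}2\Delta V+(1-\e^2V)V=|\nabla u|^2 .
\end{equation}
We work with sequences of solutions $u=u_n$ of bounded energy, with $\e=\e_n\to0$. We usually omit the index $n$ and pass to subsequences without comment. Estimates hold for large $n$, with constants independent of $n$. A \emph{stereographic coordinate centred at $a$} is a map $\Pi^{-1}\circ R$ with $R\in SO(3)$ and $Ra=e_3$.

\begin{theorem}[Bubble-tree convergence, \cite{LW,DG}]\label{tree}
Along a subsequence, $|u|\to1$ uniformly, and there are a harmonic map $\omega_0:S^2\to S^{N-1}$, nonconstant harmonic maps $\omega_1,\dots,\omega_k:\C\cup\{\infty\}\to S^{N-1}$ ($k\ge0$), convergent sequences of points $a_i\in S^2$ and scales $\lambda_i\to0$ with the following properties. Let $y_i=z_i/\lambda_i$, where $z_i$ is a suitable stereographic coordinate centred at $a_i$. Put $\omega_{i,n}=\omega_i\circ y_i$ and $\omega_{0,n}=\omega_0$. Then:
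\begin{enumerate}
\item[(i)] $(\lambda_i^2+\lambda_j^2+|a_i-a_j|^2)/(\lambda_i\lambda_j)\to\infty$ for $i\ne j$;
\item[(ii)] $u\to\omega_0$, and $u\to\omega_i$ in the coordinate $y_i$, in $C^1_{loc}$ away from finite sets;
\item[(iii)] $\|\nabla(u-\sum_{i\ge0}\omega_{i,n})\|_{L^2}\to0$, $\e^2\int V^2\to0$ and $E_\e(u)\to\sum_{i\ge0}E(\omega_i)$.
\end{enumerate}
\end{theorem}

We also use small-energy regularity \cite{LW,DG}: if the energy $\eta$ of a solution on $B_{2s}$, $s\le1$, is below a fixed constant, then $s^2|\nabla u|^2\le C\eta$ on $B_s$.

A harmonic map $S^2\to S^2$ is holomorphic or antiholomorphic and has energy $4\pi|\deg|$. A nonconstant linearly full harmonic map $S^2\to S^l$ has $l=2m$ and energy at least $2\pi m(m+1)$ \cite{Ca,Ba}. Hence a harmonic sphere of energy less than $12\pi$ takes values in a great $2$-sphere.

Define a weight $r$ and weighted norms by
\[
r(x)^{-2}=1+\sum_{i=1}^k\frac1{\lambda_i^2+|x-a_i|^2},\qquad
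\|f\|_{m,s}=\sum_{j\le m}\sup_{S^2}r^{s+j}|\nabla^jf| .
\]
Then $|\nabla^jr|\le C_jr^{1-j}$, and for $i\ge1$
\begin{equation}\label{bub}
|\nabla\omega_{i,n}|\le\frac{C\lambda_i}{\lambda_i^2+|x-a_i|^2}\le\frac Cr .
\end{equation}
Since $\e^2\Delta u\to0$ uniformly and $|u|\le1$, interpolation gives $\e\|\nabla u\|_\infty\to0$. By (ii), $\|\nabla u\|_\infty\ge c/\lambda_i$ for each $i$. Therefore $\e/\min r\to0$.

Two linear estimates will be used repeatedly. Interior elliptic estimates and interpolation on the balls $B_{cr(x)}(x)$ give, for every $\eta>0$,
\begin{equation}\label{ell}
\|f\|_{m+1,0}\le\eta\|\Delta f\|_{m,2}+C_{\eta,m}\|f\|_\infty .
\end{equation}
If $b\ge\frac12$ and $\|b\|_{m,0}\le C$, then
\begin{equation}\label{res}
\|f\|_{m,s}\le C_{m,s}\big\|-\tfrac{\e^2}2\Delta f+bf\big\|_{m,s}.
\end{equation}
For $m=0$ this is the maximum principle with the barrier $r^{-s}$, because $\e^2|\Delta r^{-s}|=o(r^{-s})$. The general case follows by induction, differentiating along the Killing fields of $S^2$, which commute with $\Delta$. This way of estimating $V$ goes back to \cite{BBH}.

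\begin{lemma}[Weighted bounds]\label{bounds}
For every $m$ we have $\|u\|_{m,0}+\|V\|_{m,2}\le C_m$.
\end{lemma}

\begin{proof}
By (iii) and \eqref{bub}, the energy on $B_{cr(x)}(x)$ is at most $Cc^2+o(1)$. For small $c$, small-energy regularity gives $\|u\|_{1,0}\le C$. Suppose that $\|u\|_{m,0}\le C$ for some $m\ge1$. Then \eqref{sys} and \eqref{res} give $\|V\|_{m,2}\le C\|u\|_{m+1,0}$. By \eqref{ell}, $\|u\|_{m+1,0}\le C\eta\|u\|_{m+1,0}+C_\eta$, and we choose $\eta$ small.
\end{proof}

If $k=0$, it follows that $u\to\omega_0$ and $V\to|\nabla\omega_0|^2$ smoothly. In the coordinate $y_i$, we have $u\to\omega_i$ and $4\lambda_i^2V\to|\nabla\omega_i|^2$ smoothly on bounded sets where $r\ge c\lambda_i$. Gradients and integrals on $\C$ are Euclidean.

\begin{lemma}[Differences]\label{diff}
Let $\tilde u$ be a second sequence of solutions, with parameters $\tilde\e$, which satisfies the bounds of Lemma \ref{bounds} with the same weight $r$. Assume that
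\[
M:=\|\tilde u-u\|_\infty>0,\qquad|\tilde\e/\e-1|=o(M).
\]
Write $Df=(\tilde f-f)/M$ for any quantity $f$ attached to a solution, and put $w=Du$, $U=DV$. Then $\|w\|_{m,0}+\|U\|_{m,2}\le C_m$.

Suppose also that $u$ and $\tilde u$ have the same smooth limit $\omega$, on $S^2$ or in a coordinate $y_i$. Then $w$ subconverges to a Jacobi field $w_\infty$ along $\omega$:
\begin{equation}\label{jac}
w_\infty\cdot\omega=0,\qquad-\Delta w_\infty=|\nabla\omega|^2w_\infty+2(\nabla\omega\cdot\nabla w_\infty)\,\omega .
\end{equation}
Moreover $U$, respectively $4\lambda_i^2U$, converges to $2\nabla\omega\cdot\nabla w_\infty$.
\end{lemma}

\begin{proof}
Subtracting the equations \eqref{sys} gives $-\Delta w=\tilde Vw+Uu$ and
\begin{equation}\label{Ueq}
-\frac{\e^2}2\Delta U+\big(1-\e^2(V+\tilde V)\big)U
=\nabla(u+\tilde u)\cdot\nabla w+D(\e^2)\big(\tfrac12\Delta\tilde V+\tilde V^2\big).
\end{equation}
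Here $D(\e^2)=o(\e^2)$, so the last term tends to zero in every norm $\|\cdot\|_{m,2}$. By \eqref{res}, $\|U\|_{m,2}\le C\|w\|_{m+1,0}+C$. Since $\|w\|_\infty=1$, \eqref{ell} yields the bounds. The last assertions follow by passing to the limit in the two equations and in $(u+\tilde u)\cdot w=-D(\e^2V)$.
\end{proof}

\subsection{Balancing identities}
Composing $u$ with the flow of the conformal field $a-(a\cdot x)x$ does not change $E(u)$. This field has divergence $-2a\cdot x$, so every solution satisfies the barycenter identity of \cite{G}:
\begin{equation}\label{bary}
\int_{S^2}V^2x=0 .
\end{equation}

From here to the end of Section \ref{smooth} we take $N=3$. Let $v:S^2\to S^2$ be a smooth map of degree $d\ge0$. In oriented conformal coordinates put $J(v)=v\cdot(\partial_1v\times\partial_2v)$. Then
\begin{equation}\label{bog}
E(v)=4\pi d+\frac12\int|\partial_2v-v\times\partial_1v|^2 .
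\end{equation}
A field $X\perp v$ is \emph{holomorphic along $v$} if
\[
\bar\partial_vX:=(\partial_2X-v\times\partial_1X)^T=0,
\]
where $T$ denotes projection onto $v^\perp$. This operator makes $v^*TS^2$ a holomorphic line bundle of degree $2d$ and curvature $J(v)$, whether or not $v$ is holomorphic. The bundle is thus isomorphic to $\mathcal O(2d)$. So $\bar\partial_v$ is surjective, its kernel has complex dimension $2d+1$, and a nonzero holomorphic field has $2d$ zeros, which can be prescribed arbitrarily. The Poincar\'e--Lelong formula reads
\begin{equation}\label{PL}
-\Delta\log|X|=J(v)-2\pi\sum_{X(a)=0}\delta_a ,
\end{equation}
with zeros counted with multiplicity.

If $\omega\in\Rat_d$, then by \eqref{bog} the second variation of $E$ at $\omega$ is $\int|\bar\partial_\omega X|^2$. Hence the Jacobi fields along $\omega$ are the holomorphic fields, and by a dimension count they form $T_\omega\Rat_d$ (cf.\ \cite{GW}).

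\begin{lemma}[Holomorphic balancing]\label{hol}
Let $u$ be a nowhere vanishing solution and $v=u/|u|$. Then for every holomorphic field $X$ along $v$,
\[
\int_{S^2}V\,\nabla v\cdot\nabla X=0 .
\]
\end{lemma}

\begin{proof}
Varying $v$ with $|u|$ fixed gives the weak form of the phase equation of \cite{G}:
\[
\int(1-\e^2V)\nabla v\cdot\nabla X=0\qquad\text{for all }X\perp v .
\]
Now differentiate \eqref{bog} in the direction $X$. Since $X\times\partial_1v$ is parallel to $v$,
\[
\int\nabla v\cdot\nabla X=\int(\partial_2v-v\times\partial_1v)\cdot\bar\partial_vX=0 .
\]
Subtract the two identities.
\end{proof}

\subsection{Absence of bubbles in a fixed degree}

\begin{proposition}\label{compact}
If the solutions $u$ have degree $d\ge1$ and $E_\e(u)\le4\pi d+8\pi-\gamma$, then $k=0$.
\end{proposition}

\begin{proof}
Let $v=u/|u|$, so that $J(v)=|u|^{-3}u\cdot(\partial_1u\times\partial_2u)$. By Theorem \ref{tree}(i), $\int|\nabla\omega_{i,n}||\nabla\omega_{j,n}|\to0$ for $i\ne j$. By (ii) and dominated convergence, $\int|u-\omega_{i,n}||\nabla\omega_{i,n}|^2\to0$. With (iii) this gives
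\[
j_n:=J(v)-\sum_{i\ge0}J(\omega_{i,n})\to0\quad\text{in }L^1 .
\]
The degrees $d_i$ of the $\omega_i$ therefore satisfy $\sum d_i=d$. The energy bound gives $\sum|d_i|<d+2$. So all $d_i\ge0$, and every $\omega_i$ is holomorphic.

Suppose that $k\ge1$. Let $\lambda=\lambda_1$ be the smallest scale, and use the coordinate $y=y_1$. Since $r\ge c\lambda$, we have $v\to\omega_1$ in $C^\infty_{loc}(\C)$, and the density $j_n$ is uniformly bounded on $\C$. Hence $j_n\to0$ also in $L^2(\C)$. For $i\neq1$, \eqref{bub} and (i) show that $\nabla_y\omega_{i,n}\to0$ locally uniformly.

\emph{Construction of a test field.} We first choose a holomorphic field $Y_i$ along each $\omega_{i,n}$. Let $Y_1=y\cdot\nabla\omega_1$, so that $|Y_1|\le C(1+|y|)^{-1}$. For $i\ne1$, pull back by $\omega_{i,n}$ a holomorphic vector field of the target with a double zero at $-\omega_{i,n}(a_1)$. After normalisation this gives
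\[
|Y_i|=\tfrac12\big(1+\omega_{i,n}\cdot\omega_{i,n}(a_1)\big).
\]
Thus $|Y_i|\le1$, and $|Y_i|\to1$ locally uniformly in $y$.

The fields $Y_0,\dots,Y_k$ have $2d$ zeros in total. Let $X$ be a holomorphic field along $v$ with exactly these zeros. By \eqref{PL}, the function $\varphi=\log|X|-\sum_i\log|Y_i|$ is smooth on $S^2$ and solves $-\Delta\varphi=j_n$. Scale $X$ so that $\varphi=0$ at $y=0$. Then
\[
\varphi(y)=\frac1{2\pi}\int_\C\log\frac{|\zeta|}{|y-\zeta|}\,j_n(\zeta)\,d\zeta .
\]
The modulus of the kernel is at most $\log(1+|y|)+\log^-|\zeta|+\log^-|y-\zeta|$. Since $j_n\to0$ in $L^1\cap L^2$, we get $|\varphi(y)|\le o(1)\log(2+|y|)$. Consequently
\[
|X|\le C(1+|y|)^{-1/2},\qquad|X|\to|Y_1|\ \text{ locally uniformly}.
\]
Elliptic estimates for $\bar\partial_vX=0$ on balls of radius $c\lambda$ give $\lambda|\nabla X|\le C(1+|y|)^{-1/2}$ in the round metric. They also show that $X$ converges in $C^1_{loc}(\C)$ to a holomorphic field along $\omega_1$. The quotient of this field by $Y_1$ is meromorphic of modulus one, hence constant. After multiplying $X$ by a phase, $X\to Y_1$.

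\emph{Conclusion.} We have $\int V\le2\int V|u|^2=2\int|\nabla u|^2\le C$ and $\lambda|\nabla v|\le C$. Therefore
\[
\lambda^2\int_{\{|y|>R\}}V|\nabla v||\nabla X|\le CR^{-1/2}.
\]
Multiply the identity of Lemma \ref{hol} by $4\lambda^2$, and let $n\to\infty$ and then $R\to\infty$. We obtain
\[
0=\int_\C|\nabla\omega_1|^2\,\nabla\omega_1\cdot\nabla Y_1
=\frac14\frac d{ds}\Big|_{s=0}\int_\C\big|\nabla[\omega_1(e^sy)]\big|^4=\frac12\int_\C|\nabla\omega_1|^4 .
\]
This is impossible, because $\omega_1$ is not constant.
\end{proof}

\subsection{The quartic energy in degrees one and two}
Sublevel sets of $\Q$ in $\Rat_d$ are compact, since a $W^{1,4}$ bound gives equicontinuity. In particular $\Q$ attains its minimum.

\begin{proposition}\label{quartic}
For $d=1,2$, the critical set of $\Q$ on $\Rat_d$ is the $G$-orbit of $z^d$, and it is nondegenerate. Moreover $\Q(z^2)=16\pi(\pi+\frac83)$.
\end{proposition}

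\begin{proof}
For $p=(a,s)$ in hyperbolic space $\mathbb H^3=\C\times(0,\infty)$, put
\[
h_p(z)=\frac{2s}{s^2+|z-a|^2},\qquad o=(0,1).
\]
A biholomorphism $\phi:\C\cup\{\infty\}\to S^2$ pulls the round metric back to some $h_p^2|dz|^2$. The map $\phi\mapsto p$ is a submersion whose fibres are the $SO(3)$-orbits. For fixed $z$, the function $p\mapsto h_p(z)$ becomes a multiple of the height $s$ after an isometry of $\mathbb H^3$. So $p\mapsto h_p(z)^{-2}$ has positive definite Hessian, and $\Delta_{\mathbb H^3}h_p^4=8h_p^4$.

For $d\le2$, every $\omega\in\Rat_d$ has the form $\psi\circ z^d\circ\phi^{-1}$. Indeed, a map of degree two has two critical points, with distinct critical values. The map $(\phi,\psi)\mapsto\omega$ is the orbit map of a transitive action, hence a submersion. If $p,q$ correspond to $\phi,\psi$, then
\[
\Q(\omega)=F(p,q):=4d^4\int_\C|z|^{4d-4}\,h_q(z^d)^4\,h_p(z)^{-2}.
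\]
For each $q$, the function $F(\cdot,q)$ has positive definite Hessian, and so has at most one critical point.

If $d=1$ we may fix $\psi=\Pi$, so that $q=o$. The function $F(\cdot,o)$ is invariant under the rotations about $o$. Its critical point is therefore $o$, and the claim follows.

Let $d=2$. Then $F(cp,c^2q)=F(p,q)$ for $c\in\C^*$, where $c(a,s)=(ca,|c|s)$; this comes from different representations of the same $\omega$. Taking $c=-1$ shows that at a critical point $p$ lies on the axis $\{a=0\}$. Using $c>0$ we may then assume $p=o$. The substitution $\zeta=z^2$ gives
\[
F(o,q)=8(I_{-1}+2I_0+I_1)(q),\qquad I_l(q)=\int_\C|\zeta|^{2+l}h_q(\zeta)^4 .
\]
Write $q=e^\tau(e^{i\vartheta}\tanh\varrho,\sech\varrho)$. The hyperbolic metric is $d\varrho^2+\cosh^2\!\varrho\,d\tau^2+\sinh^2\!\varrho\,d\vartheta^2$. By scaling, $I_l=e^{l\tau}g_l(\varrho)$ with $g_l>0$. The inversion $\zeta\mapsto1/\bar\zeta$ gives $g_{-1}=g_1$. The equation $\Delta_{\mathbb H^3}I_l=8I_l$ becomes
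\[
(\sinh\varrho\cosh\varrho\;g_l')'=\sinh\varrho\cosh\varrho\,(8-l^2\sech^2\varrho)\,g_l .
\]
Hence $g_l'>0$ for $\varrho>0$, and $g_l''(0)>0$. It follows that
\[
F(o,q)=16\big(g_0(\varrho)+g_1(\varrho)\cosh\tau\big)
\]
has $q=o$ as its only critical point, with positive definite Hessian. So the critical set of $\Q$, which is not empty, is the orbit of $z^2$.

At $(o,o)$, the symmetry $c=-1$ reverses the two $p$-directions normal to the axis and fixes the three $q$-directions. The corresponding mixed derivatives vanish, so the Hessian has rank at least $5$. Since $\dim\Rat_2=10$ and the orbit of $z^2$ has dimension $5$, the orbit is nondegenerate. Finally,
\[
F(o,o)=32\pi\int_\R(\sech^3t+\sech^4t)\,dt=32\pi\big(\tfrac\pi2+\tfrac43\big).\qedhere
\]
\end{proof}

\subsection{Solutions close to a rational map}\label{smooth}

\begin{proposition}\label{local}
Suppose that $u\to\omega\in\Rat_d$ smoothly. Then $\omega$ is a critical point of $\Q$. If it is nondegenerate, and $\tilde u\to\omega$ is a second smoothly convergent sequence of solutions with the same $\e$, then $\tilde u\in G\cdot u$ for large $n$.
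\end{proposition}

\begin{proof}
The operators $\bar\partial_v$ are surjective Fredholm operators depending smoothly on $v\in H^3(S^2,S^2)$. So any $X\in T_\omega\Rat_d$ extends to a smooth map $v\mapsto X[v]\in\ker\bar\partial_v$ near $\omega$. For $(f,W)$ near $(\omega,|\nabla\omega|^2)$ in $H^3(S^2,\R^3)\times L^2$, define the smooth function
\[
B(f,W)=\int W\,\nabla v\cdot\nabla X[v],\qquad v=f/|f| .
\]
By Lemma \ref{hol}, $B(u,V)=0$. For $\omega'\in\Rat_d$ near $\omega$ we have
\begin{equation}\label{BQ}
B(\omega',|\nabla\omega'|^2)=\tfrac14\,d\Q(\omega')X[\omega'].
\end{equation}
Letting $n\to\infty$ gives $d\Q(\omega)=0$.

Suppose that $\omega$ is nondegenerate and that $\tilde u\notin G\cdot u$ along a subsequence. Replace $\tilde u$ by a point of its orbit closest to $u$ in $L^2$. It still converges smoothly to $\omega$. By Lemma \ref{diff}, $w\to w_\infty\in T_\omega\Rat_d$ with $\|w_\infty\|_\infty=1$. By minimality, $w_\infty$ is $L^2$-orthogonal to the orbit of $\omega$. Since $B(\tilde u,\tilde V)-B(u,V)=0$, Lemma \ref{diff} and \eqref{BQ} give
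\[
0=dB(\omega,|\nabla\omega|^2)\big[w_\infty,\,2\nabla\omega\cdot\nabla w_\infty\big]=\tfrac14\operatorname{Hess}\Q(\omega)[w_\infty,X]
\]
for every $X$. So $w_\infty$ is also tangent to the orbit, and $w_\infty=0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{exist}
Let $Z\subset\Rat_d$ be a nondegenerate critical orbit of $\Q$, or the set of its minimisers. For all small $\e$ there are solutions $u_\e$ which approach $Z$ in $C^\infty$ and satisfy
\[
E_\e(u_\e)=4\pi d-\tfrac14\e^2\Q(Z)+o(\e^2).
\]
\end{proposition}

\begin{proof}
\emph{Elimination of the modulus.} Let $T_\e=(1-\frac{\e^2}2\Delta)^{-1}$. For $u=\sqrt{1-\e^2V}\,v$ with $|v|=1$, the second equation in \eqref{sys} expresses that $E_\e$ is stationary under variations of $|u|$. It can be written as
\[
V=T_\e\Big[|\nabla v|^2+\e^2V(V-|\nabla v|^2)+\frac{\e^4|\nabla V|^2}{4(1-\e^2V)}\Big].
\]
The space $H^2$ is an algebra contained in $W^{1,4}$. Also $\|T_\e\|_{H^2\to H^2}\le C$ and $\|T_\e\|_{L^2\to H^2}\le C\e^{-2}$. For $v$ in a bounded subset of $H^3(S^2,S^2)$, the contraction principle therefore gives a solution $V_\e[v]=T_\e|\nabla v|^2+O(\e^2)$ in $H^2$. The maps $v\mapsto V_\e[v]$ are bounded in $C^1$, uniformly in $\e$.

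Put $\mathcal E_\e(v)=E_\e(\sqrt{1-\e^2V_\e[v]}\,v)$. Then
\begin{align*}
\mathcal E_\e(v)&=E(v)-\e^2\int\Big(\tfrac12V_\e[v]\,|\nabla v|^2-\tfrac14V_\e[v]^2\Big)+O(\e^4),\\
d\mathcal E_\e(v)X&=dE(v)X-\e^2\int V_\e[v]\,\nabla v\cdot\nabla X,
\end{align*}
and critical points of $\mathcal E_\e$ give solutions of \eqref{GL}. The $L^2$-gradients of $\mathcal E_\e$ and $E$ differ by $O(\e^2)$ as $C^1$ maps from $H^3$ to $H^1$.

\emph{Reduction to $\Rat_d$.} Let $\omega$ range over a compact $G$-invariant neighbourhood of $Z$. Write $v=(\omega+\psi)/|\omega+\psi|$, where $\psi\perp\omega$ and $\psi$ is $L^2$-orthogonal to $T_\omega\Rat_d$. On such fields the Jacobi operator is an isomorphism from $H^3$ to $H^1$. By the implicit function theorem, the equation $\partial_\psi\mathcal E_\e=0$ has a unique small solution $\psi_\e(\omega)$, and $\psi_\e=O(\e^2)$ in $C^1$ with respect to $\omega$. Call the resulting map $v_\e(\omega)$. The function $\Phi_\e=\mathcal E_\e\circ v_\e$ is $G$-invariant, and its critical points give critical points of $\mathcal E_\e$.

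By \eqref{bog}, $E\circ v_\e=4\pi d+O(\e^4)$ in $C^1$. The two formulas above now show that
\[
\e^{-2}(\Phi_\e-4\pi d)\to-\tfrac14\Q\quad\text{in }C^1 .
\]
If $Z$ is the set of minimisers, $\Phi_\e$ has local maxima approaching $Z$. If $Z$ is a nondegenerate orbit, restrict $\Phi_\e$ to a small disc of complementary dimension, transverse to $Z$ at a given point. By the Brouwer degree of the gradient, the restriction has critical points converging to that point. By invariance they are critical for $\Phi_\e$. The corresponding solutions approach $Z$ in $H^2$, hence smoothly by Lemma \ref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alldeg}]
Part (a) follows from Proposition \ref{compact}, Lemma \ref{bounds} and Proposition \ref{local}. Part (b) follows from (a) and Propositions \ref{local} and \ref{exist}. Part (c) follows from (a), (b) and Proposition \ref{quartic}.
\end{proof}

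\subsection{Bubble trees below $12\pi$}
From now on $N\ge3$ is arbitrary and $E_\e(u)\le12\pi-\gamma$.

\begin{lemma}\label{nobubble}
If $k=0$, then for large $n$ the map $u$ is constant, or is equivalent to an $\R^3$-valued solution of degree $1$ or $2$.
\end{lemma}

\begin{proof}
The components of $u$ lie in $\ker(\Delta+V)$. Since $V\to|\nabla\omega_0|^2$ uniformly, the span of the image of $u$ has dimension at most $\dim\ker(\Delta+|\nabla\omega_0|^2)$. If $\omega_0$ is constant, then $u=|u|e$ for a unit vector $e$. Then $\int V|u|=0$, so $V=0$ and $u$ is constant.

Otherwise $\omega_0$ covers a great $2$-sphere once or twice, and it suffices to show that the kernel has dimension at most $3$. This is known \cite{MR}; we recall the argument. Write the metric pulled back by $\omega_0$ as $g=e^{2\sigma}|dz|^2$. It has curvature one, and $f$ in the kernel solves $\Delta_gf=-2f$. So $(f_{zz}-2\sigma_zf_z)\,dz^2$ is holomorphic, except for at most simple poles at the at most two branch points. A nonzero meromorphic quadratic differential on $S^2$ has at least four poles. Hence $\nabla_g^2f=-fg$, and $f$ is determined by its $1$-jet at an unbranched point.
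\end{proof}

Put $P(y)=|\nabla\Pi|^2=8(1+|y|^2)^{-2}$, so that $\int_\C P^2=64\pi/3$. Antipodal pairs of bubbles as in the next lemma also arise for $\alpha$-harmonic maps in \cite{GZ}.

\begin{lemma}\label{antipodal}
If $k\ge1$, then $k=2$, $\omega_0$ is constant and $E_\e(u)\to8\pi$. After a rotation of the domain, we can take $a_1=e_3$, $a_2=-e_3$, $\lambda_1=\lambda_2$ and $|\nabla\omega_1|^2=|\nabla\omega_2|^2=P$.
\end{lemma}

\begin{proof}
The smallest bubble forces $\int V^2\to\infty$, while $V$ stays bounded away from the limits of the $a_i$. By \eqref{bary}, these limits cannot all coincide. The energy bound then gives $k=2$, $E(\omega_1)=E(\omega_2)=4\pi$ and $E(\omega_0)=0$. Moving $a_i$ by $O(\lambda_i)$ and multiplying $\lambda_i$ by a constant, we arrange that $|\nabla\omega_i|^2=P$. Assume $\lambda_1\le\lambda_2$.

On a ball $B_i$ of small fixed radius about $a_i$, we have $\lambda_i^2V\le C(1+|y_i|^2)^{-1}$. Dominated convergence and $\int P^2y=0$ give
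\[
m_i:=\int_{B_i}V^2=\Big(\frac{16\pi}3+o(1)\Big)\lambda_i^{-2},\qquad\int_{B_i}V^2(x-a_i)=o(\lambda_i^{-1}).
\]
So \eqref{bary} yields $a_1+(m_2/m_1)a_2=o(\lambda_1)$. Taking norms, $m_2/m_1=1+o(\lambda_1)$. Hence $\lambda_2/\lambda_1\to1$ and $a_1+a_2=o(\lambda_1)$, and we may replace $(a_2,\lambda_2)$ by $(-a_1,\lambda_1)$.
\end{proof}

\subsection{Expansion in the neck}
We now work in the situation of Lemma \ref{antipodal}, with common scale $\lambda$. Write
\[
x=(\xi\sech t,\ \tanh t),\qquad\xi=e^{i\theta},\qquad y_\pm=e^{\mp t}\xi/\lambda,\qquad\mu=\lambda/r .
\]
The coordinates $y_\pm$ are centred at $\pm e_3$ and have opposite orientations. In these coordinates
\begin{equation}\label{ompm}
u\to\omega_\pm(y)=\frac{2A_\pm y+(|y|^2-1)p_\pm}{1+|y|^2}\quad\text{in }C^\infty_{loc}(\C),
\end{equation}
where $p_\pm$ are unit vectors and $A_\pm:\R^2\to p_\pm^\perp$ are linear isometries.

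The \emph{neck} is $\{|t|\le L\}$, with $L=\log(1/\lambda)$. There $r\simeq\sech t$ and $\mu\simeq\lambda\cosh t$. On the hemisphere $\{\pm x_3\ge0\}$ we have $\mu\simeq(1+|y_\pm|)^{-1}$.

For a scalar or vector function $f$, let $\langle f\rangle(t)$ be its mean in $\theta$, and let $p[f]=\langle f\rangle(0)$. Define linear maps $A_\pm[f]$ on $\R^2$ by requiring that $2\lambda(e^tA_+[f]+e^{-t}A_-[f])\xi$ has the same value and $t$-derivative at $t=0$ as the first Fourier mode of $f$.

\begin{lemma}\label{linear}
Suppose that $\|f\|_{1,0}\le K$, and that $r^2|\Delta f|+|\langle f\rangle'|\le K\mu^\beta$ on the neck.
\begin{enumerate}
\item[(a)] If $\beta=\frac23$, then $r|\nabla f|\le CK\mu^{2/3}$ on $S^2$.
\item[(b)] If $\beta=\frac43$, then $|A_\pm[f]|\le CK$, and on the neck
\begin{equation}\label{exp}
f=p[f]+2\lambda\big(e^tA_+[f]+e^{-t}A_-[f]\big)\xi+O(K\mu^{4/3}).
\end{equation}
The derivatives of the error in $t$ and $\theta$ obey the same bound. In particular, $|f-p[f]|+r|\nabla f|\le CK\mu$ on $S^2$.
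\end{enumerate}
\end{lemma}

\begin{proof}
Assume $K=1$, so that $|f_{tt}+f_{\theta\theta}|\le C\lambda^\beta\cosh\beta t$. Let $j=1$ in case (a) and $j=2$ in case (b). Let $\phi(t)$ be the $L^2(d\theta)$ norm of the part of $f$ with frequencies at least $j$. Where $\phi>0$,
\[
\phi''\ge j^2\phi-C\lambda^\beta\cosh\beta t .
\]
Since $\beta<j$ and $\phi(\pm L)\le C$, the maximum principle gives $\phi\le C\lambda^\beta\cosh\beta t\le C\mu^\beta$.

In case (b), integration gives $|\langle f\rangle-p[f]|\le C\mu^\beta$. The first mode differs from the middle term of \eqref{exp} by at most
\[
C\int_0^{|t|}\sinh(|t|-s)\,\lambda^\beta e^{\beta s}\,ds\le C\mu^\beta,
\]
because $\beta>1$. Evaluating at $t=\pm L$ bounds $A_\pm[f]$.

Apply interior elliptic estimates to $f-\langle f\rangle$ in case (a), and to the error in case (b). This gives the pointwise bounds for $|t|\le L-1$. Elsewhere $\mu\simeq1$, and they follow from $\|f\|_{1,0}\le1$.
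\end{proof}

The mean is controlled by a conservation law. If $f$ is a scalar solution of $-\Delta f=Vf$, then $u\nabla f-f\nabla u$ is divergence free. Integrating over a polar cap,
\begin{equation}\label{flux}
\langle f_tu-fu_t\rangle=0\quad\text{for all }t .
\end{equation}
Since $(f_tu-fu_t)\cdot u=(1-\e^2V)f_t+\frac12\e^2V_tf$, this implies
\begin{equation}\label{mean}
\langle f\rangle'=\big\langle(f_tu-fu_t)\cdot(u-\langle u\rangle)\big\rangle+\e^2\big\langle Vf_t-\tfrac12V_tf\big\rangle .
\end{equation}
If $\|f\|_{1,0}\le C$, the last term is $O(\e^2r^{-2})=O(\mu^2)$.

\begin{lemma}\label{neck}
We have $r|\nabla u|\le C\mu$ and $r^2V\le C\mu^2$, and Lemma \ref{linear}(b) applies to $u$ with $K\le C$. Moreover $p_+=p_-=:p$, $p[u]\to p$ and $A_\pm[u]\to A_\pm$.
\end{lemma}

\begin{proof}
By Theorem \ref{tree}(iii), \eqref{bub} and small-energy regularity, $r|\nabla u|\le C\mu+o(1)$. Let $\Lambda=\sup\mu^{-2/3}r|\nabla u|$, which is finite for each $n$. Then
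\[
r^2|\nabla u|^2\le(C+o(1)\Lambda)\mu^{2/3}.
\]
By \eqref{sys} and \eqref{res}, $r^2V$ satisfies a bound of the same form. So does $|\langle u\rangle'|$, by \eqref{mean} applied to the components of $u$. Lemma \ref{linear}(a) gives $\Lambda\le C+o(1)\Lambda$, so $\Lambda\le C$.

Now $r^2|\nabla u|^2\le C\mu^{4/3}$, and in the same way $r^2V+|\langle u\rangle'|\le C\mu^{4/3}$. So Lemma \ref{linear}(b) applies. It gives $r|\nabla u|\le C\mu$, and \eqref{res} gives $r^2V\le C\mu^2$. Finally, $\lambda e^{\pm t}\xi=y_\pm/|y_\pm|^2$. Passing to the limit in \eqref{exp} at fixed $y_\pm=y$,
\[
\omega_\pm(y)=\lim p[u]+2\big(\lim A_\pm[u]\big)\frac y{|y|^2}+O(|y|^{-4/3}).
\]
Comparison with \eqref{ompm} as $y\to\infty$ finishes the proof.
\end{proof}

\begin{lemma}\label{three}
For large $n$, the image of $u$ spans a space of dimension three.
\end{lemma}

\begin{proof}
By \eqref{ompm} the dimension is at least three. If it is larger, the span contains a vector $e\ne0$ orthogonal to $p[u]$ and to the range of $A_+[u]$. Scale $e$ so that $f=e\cdot u$ has $\|f\|_\infty=1$. Then
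\[
-\Delta f=Vf,\qquad p[f]=0,\qquad A_+[f]=0 .
\]
We have $r^2|\Delta f|\le C\mu^2$, and so $\|f\|_{1,0}\le C$. By \eqref{mean}, $|\langle f\rangle'|\le C\mu\sup_\theta|f_t|+C\mu^2$. Hence Lemma \ref{linear}(a) applies to $f$, and then so does Lemma \ref{linear}(b).

Let $b\in\R^2$ represent $\lim A_-[f]$. By \eqref{flux}, the vector $\langle f_t(u-p[u])-fu_t\rangle(0)$ is parallel to $p[u]$. By \eqref{exp} it equals $\lambda^2(-4A_+b+o(1))$. Since $A_+b\perp p$, we get $b=0$.

In the coordinates $y_\pm$, $f$ converges locally uniformly to bounded solutions of $-\Delta f_\pm=Pf_\pm$. These are first spherical harmonics, $f_\pm=c_\pm\cdot\Pi$. By \eqref{exp} they are $O(|y|^{-4/3})$ at infinity, so they vanish. Together with $|f|\le C\mu$ this gives $\|f\|_\infty\to0$, a contradiction.
\end{proof}

\subsection{The shape of a bubbling solution}

\begin{definition}
A sequence of solutions $u:S^2\to\R^3$ is a \emph{normalised dipole sequence} if $E_\e(u)\to8\pi$, $\|u-\Gamma_\lambda\|_\infty\to0$ for $\lambda=6^{-1/4}\sqrt\e$, and
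\begin{equation}\label{norm}
p[u]\in\R e_3,\qquad e_2\cdot A_+[u]e_1=0,\qquad\nabla V(e_3)=0 .
\end{equation}
\end{definition}

\begin{proposition}\label{shape}
If $k\ge1$, then a subsequence of $u$ is equivalent to a normalised dipole sequence.
\end{proposition}

\begin{proof}
By Lemma \ref{three} we may assume that $N=3$, $p=-e_3$, and $A_+$ is the identity of $\C=e_3^\perp$. Then $\omega_+=\Pi$ and $A_-\in O(2)$. If $A_-$ were a reflection, both bubbles would have degree one with respect to the orientation of $S^2$. Then $u$ would have degree two and energy tending to $8\pi$, contrary to Proposition \ref{compact}. So $A_-$ is multiplication by a unit complex number, and we treat $A_\pm$ as complex numbers.

We use two exact identities. By \eqref{flux},
\begin{equation}\label{torque}
\int_{\{t=0\}}p[u]\cdot\big((u-p[u])\times u_t\big)\,d\theta=0 .
\end{equation}
Next, $u_{tt}+u_{\theta\theta}=-Vu\sech^2t$ gives
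\[
\big\langle|u_t|^2-|u_\theta|^2\big\rangle'=\tfrac12\e^2\sech^2t\,\langle V^2\rangle' .
\]
Integrating by parts over either half-line yields the Pohozaev identities
\begin{equation}\label{poho}
\int_{\{t=0\}}\Big(|u_\theta|^2-|u_t|^2+\frac{\e^2}2V^2\Big)d\theta=\e^2\int_{\{\pm x_3>0\}}|x_3|\,V^2 .
\end{equation}

On the equator, $\e^2V^2=o(\lambda^2)$, and \eqref{exp} gives
\begin{equation}\label{equator}
\frac{(u-p[u],\ u_\theta,\ u_t)}{2\lambda}\to\big((A_++A_-)\xi,\ i(A_++A_-)\xi,\ (A_+-A_-)\xi\big).
\end{equation}
After division by $\lambda^2$, the left sides of \eqref{torque} and \eqref{poho} therefore tend to
\begin{equation}\label{limits}
16\pi\im(\overline{A_+}A_-)\qquad\text{and}\qquad32\pi\re(\overline{A_+}A_-).
\end{equation}
The right side of \eqref{poho} becomes $(\frac{16\pi}3+o(1))\e^2/\lambda^4$. So $A_-$ is real and nonnegative. Hence $A_-=1$ and $\e^2/\lambda^4\to6$, and we may take $\lambda=6^{-1/4}\sqrt\e$. From \eqref{ompm} and $|u-p[u]|\le C\mu$ we get $\|u-\Gamma_\lambda\|_\infty\to0$.

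Since $4\lambda^2V\to P$, the function $V$ has a local maximum at distance $o(\lambda)$ from $e_3$. A rotation of the domain by an angle $o(\lambda)$, followed by a rotation of the target by an angle $o(1)$, achieves \eqref{norm}.
\end{proof}

\subsection{The difference of two dipoles}

\begin{proposition}\label{unique}
Let $u,\tilde u$ be normalised dipole sequences with parameters $\e,\tilde\e$. Then for large $n$
\[
\|\tilde u-u\|_\infty\le C\,|\tilde\e/\e-1| .
\]
In particular, $\tilde u=u$ for large $n$ if $\tilde\e=\e$.
\end{proposition}

\begin{proof}
Otherwise $M>0$ and $|\tilde\e/\e-1|=o(M)$ along a subsequence. Then $\tilde\e/\e\to1$, so Lemmas \ref{bounds} and \ref{neck} hold for both sequences with the same $\lambda$, and Lemma \ref{diff} applies.

\emph{Step 1: expansion of $w$.} Suppose that $r|\nabla w|\le C\mu^\beta$ with $0\le\beta\le1$. By Lemma \ref{neck}, the right side of \eqref{Ueq} is $O(\mu^{1+\beta}r^{-2})$. By \eqref{res}, so are $U$ and $\Delta w$. Now apply $D$ to \eqref{mean}, written for the components of $u$. Each product in the first term contains a factor $u_t$ and a factor $u-\langle u\rangle$, and the second term contributes $O(\mu^2)$. Thus
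\[
r^2|\Delta w|+|\langle w\rangle'|\le C\mu^{1+\beta}.
\]
The assumption holds with $\beta=0$ by Lemma \ref{diff}. By Lemma \ref{linear}(a) it then holds with $\beta=\frac23$. So Lemma \ref{linear}(b) applies to $w$, with $K\le C$.

\emph{Step 2: the limits on the bubbles.} In the coordinates $y_\pm$, $w$ converges to Jacobi fields $w_\pm$ along $\Pi$. By Step 1, $|\nabla w_\pm|\le C(1+|y|)^{-2}$, so these fields extend across infinity. Hence $w_\pm=d\Pi(q_\pm)$, where $q_\pm$ are complex polynomials of degree at most two.

The value $w_\pm(\infty)=\lim p[w]$ is orthogonal to $e_3$ by \eqref{jac}, and parallel to $e_3$ by \eqref{norm}. So $p[w]\to0$ and $\deg q_\pm\le1$. We can therefore write
\[
w_\pm=\frac d{ds}\Big|_{s=0}\Pi\Big(\frac{y-sb_\pm}{1+s\,\overline{c_\pm}}\Big),\qquad b_\pm,c_\pm\in\C .
\]
At infinity $w_\pm=2c_\pm y/|y|^2+O(|y|^{-2})$. Comparison with \eqref{exp} gives $A_\pm[w]\to c_\pm$. So \eqref{equator} holds for $w$, with $c_\pm$ in place of $A_\pm$. By Lemma \ref{diff},
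\[
4\lambda^2U\to\dot P_\pm:=-b_\pm\cdot\nabla P-(\re c_\pm)(2P+y\cdot\nabla P).
\]
On each hemisphere $\lambda^2(V+\tilde V+|U|)\le C(1+|y_\pm|^2)^{-1}$. This justifies the limits of integrals below by dominated convergence.

\emph{Step 3: the parameters vanish.} The normalisation \eqref{norm} gives $\im c_+=0$ and $\nabla\dot P_+(0)=0$. Since $\nabla^2P(0)$ is invertible, $b_+=0$.

Applying $\lambda D$ to the horizontal part of \eqref{bary} gives
\[
0=\sum_\pm\int_\C P\dot P_\pm\,y=\tfrac12(b_++b_-)\int_\C P^2 ,
\]
so $b_-=0$.

Finally apply $\lambda^{-2}D$ to \eqref{torque} and \eqref{poho}. The terms containing $p[w]$ or $D(\e^2)$ tend to zero, and so does $\lambda^{-2}D(\e^2V^2)$ on the equator. The left sides therefore tend to the derivatives of \eqref{limits} at $A_\pm=1$ in the direction $(c_+,c_-)$. From \eqref{torque} we get $\im c_-=\im c_+=0$. From \eqref{poho} and $\e^2=6\lambda^4$ we get, for both signs,
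\[
32\pi(c_++c_-)=3\int_\C P\dot P_\pm=-64\pi c_\pm .
\]
Hence $c_+=c_-=0$.

We have shown that $w_\pm=0$. Since $|w|\le|p[w]|+C\mu$, it follows that $\|w\|_\infty\to0$. This contradicts $\|w\|_\infty=1$.
\end{proof}

\subsection{Existence of the dipole and conclusion}

\begin{lemma}\label{mp}
For small $\e$ there is a solution $u:S^2\to\R^3$ of degree zero with $0<E_\e(u)\le8\pi$.
\end{lemma}

\begin{proof}
Let $H\subset W^{1,2}(S^2,\R^3)$ be the space of maps that are even in $x_3$ and commute with the rotations about $e_3$. By symmetric criticality, critical points of $E_\e|_H$ are solutions. The functional is coercive and its nonlinearity is compact, so it satisfies the Palais--Smale condition.

The second variation at the constants $\pm e_3$ is $\int|\nabla w|^2+2\e^{-2}w_3^2$. It is coercive on $H$, because $w_1$ and $w_2$ have mean zero. The mountain pass level between $e_3$ and $-e_3$ is therefore a positive critical value.

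The maps $\Gamma_\lambda\in H$, $0\le\lambda\le\infty$, form an $L^4$-continuous path from $-e_3$ to $e_3$, with $|\Gamma_\lambda|=1$ and $E(\Gamma_\lambda)\le8\pi$. As in \cite{KS}, we smooth the path by the heat semigroup. For $s>0$, the path $e^{s\Delta}\Gamma_\lambda$ is continuous in $H$, has the same endpoints, and has Dirichlet energy at most $8\pi$. As $s\to0$ it converges to $\Gamma_\lambda$ in $L^4$, uniformly in $\lambda$, so its potential energy tends to zero uniformly. The level is thus at most $8\pi$. For small $\e$ the solution does not vanish, and it has degree zero because it is even in $x_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} The maps (i) and (ii) are explicit solutions. Propositions \ref{quartic} and \ref{exist} give (iv) and its energy. By Lemma \ref{nobubble}, every sequence of the solutions of Lemma \ref{mp} with $\e\to0$ has $k\ge1$. Proposition \ref{shape} applies to each such sequence. So for all small $\e$ we can choose equivalent solutions $u_\e^0$ which form a normalised dipole sequence along every $\e_n\to0$. The four classes are distinguished by the limit of the energy and the absolute value of the degree, and their energies are below $12\pi-\gamma$.

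\emph{Completeness of the list.} Suppose that there are solutions $u_n$, with $\e_n\to0$ and energy at most $12\pi-\gamma$, which belong to none of the four classes. If $k=0$, this contradicts Lemma \ref{nobubble} and Theorem \ref{alldeg}(c). If $k\ge1$, Propositions \ref{shape} and \ref{unique} show that $u_n$ is equivalent to $u^0_{\e_n}$ along a subsequence, which is again a contradiction.

\emph{Energy of the dipole.} By Proposition \ref{unique}, the curve $\e\mapsto u_\e^0$ is locally Lipschitz in $L^\infty$ for small $\e$. By \eqref{GL} it is locally Lipschitz in $W^{1,2}$. Since each $u^0_\e$ is critical,
\[
\frac d{d\e}E_\e(u_\e^0)=-\frac\e2\int_{S^2}V^2=-\frac\e2\cdot\frac{32\pi+o(1)}{3\lambda^2}\to-\frac{16\sqrt6}3\,\pi .
\]
As $E_\e(u_\e^0)\to8\pi$, integration gives the expansion in (iii).

\emph{Sharpness.} Apply Proposition \ref{exist} to the minimisers of $\Q$ on $\Rat_3$. For every small $\e$ it gives a solution of degree three with energy less than $12\pi$. So the statement fails for $\gamma=0$.
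\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} J.~L.~M. Barbosa, \emph{On minimal immersions of $S^2$ into $S^{2m}$}, Trans. Amer. Math. Soc. 210 (1975).
\bibitem{BBH} F. Bethuel, H. Brezis, F. H\'elein, \emph{Asymptotics for the minimization of a Ginzburg--Landau functional}, Calc. Var. PDE 1 (1993).
\bibitem{Ca} E. Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres}, J. Differential Geom. 1 (1967).
\bibitem{DG} F. Da Lio, M. Gianocca, \emph{Morse index stability for the Ginzburg--Landau approximation}, arXiv:2406.07317.
\bibitem{DLY} Y. Deng, C.-S. Lin, S. Yan, \emph{On the prescribed scalar curvature problem in $\R^N$, local uniqueness and periodicity}, J. Math. Pures Appl. 104 (2015).
\bibitem{GZ} R. Gao, M. Zhu, \emph{Spectral and convex geometry of $\alpha$-harmonic maps and sharp Morse index rigidity}, arXiv:2611.00642.
\bibitem{G} M. Gianocca, \emph{Rigidity in the Ginzburg--Landau approximation of harmonic spheres}, arXiv:2509.02389.
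\bibitem{GW} R. Gulliver, B. White, \emph{The rate of convergence of a harmonic map at a singular point}, Math. Ann. 283 (1989).
\bibitem{HLM} J. H\"orter, T. Lamm, M. Micallef, \emph{Rigidity of $\e$-harmonic maps of low degree}, arXiv:2112.11836.
\bibitem{HMS} C. Houghton, N. Manton, P. Sutcliffe, \emph{Rational maps, monopoles and Skyrmions}, Nuclear Phys. B 510 (1998).
\bibitem{KS} M. Karpukhin, D. Stern, \emph{Min-max harmonic maps and a new characterization of conformal eigenvalues}, arXiv:2004.04086.
\bibitem{LMM1} T. Lamm, A. Malchiodi, M. Micallef, \emph{Limits of $\alpha$-harmonic maps}, arXiv:1508.00976.
\bibitem{LMM2} T. Lamm, A. Malchiodi, M. Micallef, \emph{A gap theorem for $\alpha$-harmonic maps between two-spheres}, arXiv:1903.10217.
\bibitem{LW} F.-H. Lin, C. Wang, \emph{Harmonic and quasi-harmonic spheres, Part II}, Comm. Anal. Geom. 10 (2002).
\bibitem{MR} S. Montiel, A. Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, in: Lecture Notes in Math. 1481, Springer, 1991.
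\bibitem{QY} H. Qian, H. Yin, \emph{On the blow-up of harmonic maps from surfaces to homogeneous manifolds}, arXiv:2604.02931.
\bibitem{Ro} A.~M. Roberts, \emph{Low energy $\e$-harmonic maps into the round sphere}, arXiv:2602.10913.
\bibitem{SU} J. Sacks, K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. 113 (1981).
\bibitem{Sh} B. Sharp, \emph{Low-energy $\alpha$-harmonic maps into the round sphere}, arXiv:2402.02875.
\bibitem{Y} H. Yin, \emph{Higher order neck analysis of harmonic maps and its applications}, arXiv:1904.07354.
\end{thebibliography}

\end{document}
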